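\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\bu}{\mathbf U}

\begin{document}

\title[Endomorphism algebras of global Weyl modules]{The endomorphism algebras of the global Weyl modules for Borel--de Siebenthal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper determines the endomorphism algebra $\A_\lambda$ of the global Weyl module $W(\lambda)$ for the twisted current algebra of a Borel--de Siebenthal pair. Such a pair $(\lie g,\lie g_0)$ consists of a complex simple Lie algebra and the semisimple subalgebra of maximal rank attached to a node $j$ of its Dynkin diagram. The symmetric pairs of equal rank with $\lie g_0$ semisimple are examples. Up to the centre and the scaling element, the twisted current algebra is the maximal parabolic subalgebra of the untwisted affine algebra associated with $j$. For every $\lie g$, every node $j$ and every dominant weight $\lambda$ of $\lie g_0$, we present $\A_\lambda$ as the quotient of a tensor power of the ring of symmetric functions by the span of an explicit set of monomial symmetric functions. This gives a basis of $\A_\lambda$ and a product formula for the graded dimensions.

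For the ordinary current algebra, $\A_\lambda$ is a tensor product of rings of symmetric polynomials \cite{CP}, \cite{CFK}. Similar descriptions are known for the hyperspecial current algebra \cite{CIK} and for equivariant map algebras defined by free actions \cite{FMS}. In our case the group action has a fixed point. This case was first studied by Chari, Kus and Odell \cite{CKO}, who found that $\A_\lambda$ need not be a polynomial ring. They proved that the quotient of $\A_\lambda$ by its radical is a Stanley--Reisner ring, and that the radical is zero when $j$ has dual Kac label one. For the other nodes, which include every node of $E_8$, the radical and hence the algebra itself were left undetermined.

We show that their hypothesis on $j$ cannot be weakened. If the dual Kac label is at least two, then $\A_\lambda$ is reduced only when $\lambda$ lies on one particular wall of the dominant chamber. Sufficiently far from this wall it is not even Cohen--Macaulay.

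The proof treats all types at once. As in the work of Braverman and Finkelberg \cite{BF} and Kato \cite{K} on the ordinary current algebra, we regard linear forms on $W(\lambda)$ as functions on an infinite-dimensional group. The problem then becomes one of finding orders of poles along finitely many divisors. The main point is that the leading terms along these divisors are algebraically independent, and we deduce this from known properties of the space of based rational curves in the flag variety of $\lie g$. The last section contains the ring-theoretic consequences and the graded character of a family of examples.

\section{Preliminaries}

\subsection{Notation}
Let $\lie g$ be a finite-dimensional complex simple Lie algebra with triangular decomposition $\lie n^-\oplus\lie h\oplus\lie n^+$, positive roots $R^+$ and highest root $\theta$. The simple roots $\alpha_i$ and the fundamental weights $\omega_i$ are indexed by $I=\{1,\dots,n\}$ as in Bourbaki's tables. For $\beta\in R^+$, let $h_\beta$ be the coroot and $\sigma_\beta$ the reflection, and write $h_i=h_{\alpha_i}$. Choose root vectors $x^\pm_\beta$ which satisfy $[x_\beta^+,x_\beta^-]=h_\beta$ and are interchanged by the Chevalley anti-involution.

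Let $G$ be the simply connected group with Lie algebra $\lie g$, and let $B$ be the Borel subgroup with Lie algebra $\lie h\oplus\lie n^+$. Let $v_i$ be a highest weight vector of the $i$-th fundamental representation. Let $\phi_i$ be the linear form on this representation which takes the value $1$ on $v_i$ and vanishes on the other weight spaces.

\subsection{Borel--de Siebenthal pairs}\label{pairs}
Fix $j\in I$. For $\eta$ in the root lattice, let $\varepsilon(\eta)$ be the coefficient of $\alpha_j$ in $\eta$, and set $m=\varepsilon(\theta)$. For $r\in\Z$, let $\lie g_r$ be the sum of the weight spaces of $\lie g$ whose weight $\eta$ satisfies $\varepsilon(\eta)\equiv r\pmod m$.

The span of the $x_\beta^+$ with $\varepsilon(\beta)=m$ is an irreducible module, of highest weight $\theta$, for the Levi subalgebra of $I\setminus\{j\}$. Let $\alpha_0$ be its lowest weight. Then $\alpha_0$ is a long positive root of $\lie g$, and
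\begin{equation}\label{lowest}
\beta\in R^+,\ \ \varepsilon(\beta)=m\quad\Longrightarrow\quad \beta-\alpha_0\in\sum_{i\ne j}\Z_+\alpha_i .
\end{equation}
Hence $\lie g_0$ is semisimple, with simple roots $\alpha_k$ for $k\in I_0=(I\setminus\{j\})\cup\{0\}$. Let $\varpi_k$, $k\in I_0$, be its fundamental weights and $P_0^+$ their $\Z_+$-span. Write
$$h_0=h_{\alpha_0}=\sum_{i\in I}b_ih_i .$$

The number $b_j\ge1$ is also the coefficient of $h_j$ in $h_\theta$, that is, the dual Kac label of $j$. If $m=1$, then $h_0=h_j$. The other cases with $b_j=1$ are $(B_n,\,j=n)$, $(C_n,\,j<n)$, $(F_4,\,j=4)$ and $(G_2,\,j=1)$. In these cases $h_0$ equals
$$h_{n-1}+h_n,\qquad h_j+\cdots+h_n,\qquad h_2+h_3+h_4,\qquad h_1+h_2,$$
respectively. Therefore
\begin{equation}\label{labelone}
b_j=1\quad\Longrightarrow\quad b_i\le1\ \text{ for all } i\in I .
\end{equation}

\subsection{The twisted current algebra}
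Put $s=t^m$ and
$$\lie q=\bigoplus_{r\ge0}\lie g_r\otimes t^r\subset\lie g\otimes\C[t].$$
This Lie algebra is graded by the powers of $t$, and $\lie q_{>N}$ denotes the ideal spanned by the elements of degree greater than $N$. With $\lie q^\pm=\lie q\cap(\lie n^\pm\otimes\C[t])$ we have
$$\lie q=\lie q^-\oplus(\lie h\otimes\C[s])\oplus\lie q^+ .$$
We write $\bu(\lie a)$ for the enveloping algebra of $\lie a$ and set $\A=\bu(\lie h\otimes s\C[s])$.

\subsection{Symmetric functions}\label{sym}
Take variables $X_{i,1},X_{i,2},\dots$ for each $i\in I$. The assignment
$$h_i\otimes s^r\longmapsto p_{i,r}=\sum_a X_{i,a}^r$$
identifies $\A$ with the tensor product of $n$ copies of the ring of symmetric functions.

Let $\mathcal P$ be the set of tuples $\mu=(\mu^i)_{i\in I}$ of partitions, and let $\ell(\mu^i)$ be the number of parts of $\mu^i$. Let $M_\mu$ be the product over $i$ of the monomial symmetric function of shape $\mu^i$ in the variables $X_{i,a}$. The $M_\mu$ form a homogeneous basis of $\A$.

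Let $z_{i,r}$, for $i\in I$ and $r\ge1$, be indeterminates. Put
$$z_i(s)=1+\sum_{r\ge1}z_{i,r}s^r,\qquad z^\mu=\prod_{i\in I}\ \prod_{a=1}^{\ell(\mu^i)}z_{i,\mu^i_a}.$$
In the completion of $\C[z_{i,r}]\otimes\A$ with respect to the grading we have
\begin{equation}\label{cauchy}
\exp\Big(\sum_{i\in I}h_i\otimes\log z_i(s)\Big)=\prod_{i\in I}\prod_a z_i(X_{i,a})=\sum_{\mu\in\mathcal P}z^\mu M_\mu .
\end{equation}
Thus the $z_{i,r}$ are coordinates on the group $Z=\exp(\lie h\otimes s\C[[s]])$. The pairing of distributions with functions makes $\C[Z]=\C[z_{i,r}]$ the graded dual of $\A$, and by \eqref{cauchy} the bases $\{z^\mu\}$ and $\{M_\mu\}$ are dual to each other.

\section{The global Weyl modules and their endomorphisms}

\subsection{The modules $W(\lambda)$}
\begin{defn}[\cite{CKO}]
For $\lambda\in P_0^+$, the global Weyl module $W(\lambda)$ is the $\lie q$-module with one generator $w_\lambda$ and the relations
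\begin{equation}\label{rel}
\lie q^+w_\lambda=0,\qquad hw_\lambda=\lambda(h)w_\lambda,\qquad (x^-_{\alpha_k})^{\lambda(h_k)+1}w_\lambda=0,
\end{equation}
where $h\in\lie h$ and $k\in I_0$. Let $J_\lambda$ be the annihilator of $w_\lambda$ in $\A$, and set $\A_\lambda=\A/J_\lambda$.
\end{defn}

The relations are homogeneous, so $W(\lambda)=\bigoplus_{r\ge0}W(\lambda)[r]$ is a graded module and $J_\lambda$ is a graded ideal. The space $\bu(\lie g_0)w_\lambda$ is finite-dimensional, and $W(\lambda)=\bu(\lie q_{>0})\bu(\lie g_0)w_\lambda$. Hence each $W(\lambda)[r]$ is a finite-dimensional $\lie g_0$-module.

By the PBW theorem, the weights of $W(\lambda)$ lie in $\lambda-\sum_{i\in I}\Z_+\alpha_i$, and $W(\lambda)_\lambda=\A w_\lambda$. It follows that every vector of weight $\lambda$ satisfies \eqref{rel}. Therefore
$$\operatorname{End}_{\lie q}W(\lambda)\cong W(\lambda)_\lambda\cong\A_\lambda .$$

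\subsection{The structure of $\A_\lambda$}\label{main}
For $k\in I_0$ and $\mu\in\mathcal P$, set
$$c_k(\mu)=\sum_{i\in I}\ \sum_{a=1}^{\ell(\mu^i)}\min\{\mu^i_a,\ \omega_i(h_k)\}.$$
If $k\ne0$, then $c_k(\mu)=\ell(\mu^k)$. The number $c_0(\mu)$ is the sum over $i$ of the number of boxes in the first $b_i$ columns of $\mu^i$. Let
$$\mathcal P(\lambda)=\{\mu\in\mathcal P: c_k(\mu)\le\lambda(h_k)\ \text{ for all } k\in I_0\}.$$
Our main result is the following.

\begin{thm}
For every $\lambda\in P_0^+$, the ideal $J_\lambda$ is the linear span of the $M_\mu$ with $\mu\notin\mathcal P(\lambda)$. In particular, the images of the $M_\mu$ with $\mu\in\mathcal P(\lambda)$ form a basis of $\A_\lambda$.
\end{thm}

\begin{rem}
When $m=1$ we have $\lie q=\lie g\otimes\C[t]$, and the theorem reduces to the description of $\A_\lambda$ in \cite{CP}, \cite{CFK}. When $b_j=1$ it recovers the Stanley--Reisner rings of \cite{CKO}. Neither of these results is used in the proof.
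\end{rem}

\subsection{The group $Q$}
Let $G_0$ be the simply connected group with Lie algebra $\lie g_0$. Let $T$ and $N_0^\pm$ be its connected subgroups with Lie algebras $\lie h$ and $\lie g_0\cap\lie n^\pm$. Let $U\subset G(\C[[t]])$ be the exponential of the completion of $\lie q_{>0}$, and let $U^\pm$ be the subgroups corresponding to $\lie q_{>0}\cap\lie q^\pm$. Set
$$Q=G_0\ltimes U,\qquad Q^\pm=N_0^\pm U^\pm .$$
The natural map $G_0\to G$ extends to a homomorphism $Q\to G(\C[[t]])$.

The group $Q$ is the inverse limit of connected algebraic groups $Q_N$ with Lie algebras $\lie q/\lie q_{>N}$. By a regular or rational function on $Q$ we mean one pulled back from some $Q_N$. The transition maps are projections along affine spaces, so orders of vanishing do not depend on $N$. All geometric statements below are understood at each sufficiently large finite level.

Multiplication gives an isomorphism $U^-\times Z\times U^+\to U$. Hence it also gives an isomorphism
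$$Q^-\times T\times Z\times Q^+\longrightarrow\Omega,$$
where $\Omega\subset Q$ is the preimage of the big cell $N_0^-TN_0^+$. We use the projection $\Omega\to Z$ to regard each $f\in\C[Z]$ as a rational function on $Q$.

For $k\in I_0$, let $\delta_k$ be the principal minor of $G_0$ attached to $\varpi_k$. As a function on $Q$ it satisfies $\delta_k(q^-hzq^+)=\varpi_k(h)$. By the Bruhat decomposition of $G_0$, the complement of $\Omega$ is the union of the irreducible divisors $D_k=\{\delta_k=0\}$. Moreover, $\delta_k$ vanishes to order one along $D_k$ and to order zero along the other divisors. Let $\nu_k$ denote the order of vanishing along $D_k$.

\subsection{A criterion for vanishing on $J_\lambda$}\label{criterion}
\begin{lem}
An element $f\in\C[Z]$ vanishes on $J_\lambda$ if and only if $\nu_k(f)\ge-\lambda(h_k)$ for all $k\in I_0$.
\end{lem}

\begin{proof}
Put $F=f\prod_k\delta_k^{\lambda(h_k)}$, so that
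\begin{equation}\label{F}
F(q^-hzq^+)=\lambda(h)f(z)\qquad\text{on }\Omega .
\end{equation}
The groups $Q_N$ are smooth, so the inequalities in the statement hold if and only if $F$ is regular on $Q$.

Suppose that $f$ vanishes on $J_\lambda$. Then $f$ defines a linear form on $W(\lambda)_\lambda$. Extend it by zero on the other weight spaces to a linear form $\xi$ on $W(\lambda)$. For large $N$, the form $\xi$ factors through the finite-dimensional module $W(\lambda)/\bigoplus_{r>N}W(\lambda)[r]$. This module integrates to $Q$, because $G_0$ is simply connected and $\lie q_{>0}$ raises degrees. The regular function $g\mapsto\xi(gw_\lambda)$ satisfies \eqref{F}, so it equals $F$.

Conversely, suppose that $F$ is regular, and let $Q$ act on regular functions by right translation. By \eqref{F} and the density of $\Omega$, the function $F$ is fixed by $Q^+$ and has weight $\lambda$. It generates a finite-dimensional module, so it satisfies all the relations \eqref{rel}. Therefore $aF=0$ for every $a\in J_\lambda$. The value of $aF$ at the identity is the pairing of $a$ with $f$, so $f$ vanishes on $J_\lambda$.
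\end{proof}

\subsection{The orders of the poles}\label{poles}
\begin{prop}
Let $k\in I_0$, and let $f=\sum_\mu f_\mu z^\mu$ be a non-zero element of $\C[Z]$. Then
$$-\nu_k(f)=\max\{c_k(\mu):f_\mu\ne0\}.$$
\end{prop}

This proposition is proved in Section \ref{proofpoles}.

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{criterion} and Proposition \ref{poles}, an element $\sum f_\mu z^\mu$ vanishes on $J_\lambda$ if and only if $f_\mu=0$ for every $\mu\notin\mathcal P(\lambda)$. The ideal $J_\lambda$ is graded, and the graded pieces of $\A$ are finite-dimensional. So $J_\lambda$ is the common kernel of the $z^\mu$ with $\mu\in\mathcal P(\lambda)$. Since $\{z^\mu\}$ and $\{M_\mu\}$ are dual bases, this kernel is the span of the $M_\mu$ with $\mu\notin\mathcal P(\lambda)$.\qed

\section{Proof of Proposition \ref{poles}}\label{proofpoles}

\subsection{Based rational curves}\label{curves}
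Let $\gamma=(\gamma_i)\in\Z_+^I$. Let $\mathcal M^\gamma$ be the space of morphisms $\varphi:\mathbf P^1\to G/B$ of degree $\gamma$ with $\varphi(\infty)=B$. In the $i$-th fundamental representation, such a map is given by a nowhere vanishing vector-valued polynomial
$$F_i(x)=x^{\gamma_i}v_i+\text{terms of lower degree in }x .$$
Let $\pi(\varphi)$ be the tuple of monic polynomials $\phi_i(F_i(x))$, $i\in I$. We use the following result. For the dimension and the map $\pi$, see \cite{FKMM}, \cite{FM}; for irreducibility, see also \cite{T}.

\begin{prop}
The variety $\mathcal M^\gamma$ is irreducible of dimension $2\sum_i\gamma_i$. The morphism $\pi$ from $\mathcal M^\gamma$ to the space of tuples of monic polynomials of degrees $\gamma_i$ is dominant.\qed
\end{prop}

\subsection{Some algebraically independent functions}\label{indep}
Let $\Phi=\{\beta\in R^+:\sigma_{\alpha_0}\beta\notin R^+\}$. Let $H^\pm$ be the unipotent subgroup of $G$ whose Lie algebra is spanned by the $x_\beta^\pm$ with $\beta\in\Phi$. Since $\alpha_0$ is long, we have
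\begin{equation}\label{long}
\beta(h_0)\le1\quad\text{for }\beta\in R^+\setminus\{\alpha_0\},\qquad
\beta(h_0)=1\quad\text{for }\beta\in\Phi\setminus\{\alpha_0\}.
\end{equation}
The reflection $\sigma_{\alpha_0}$ permutes $R^+\setminus\Phi$ and changes the sign of $\beta(h_0)$. Therefore
\begin{equation}\label{length}
2\sum_{i\in I}b_i=\sum_{\beta\in R^+}\beta(h_0)=\sum_{\beta\in\Phi}\beta(h_0)=|\Phi|+1 .
\end{equation}
This equality is familiar from the quantum Chevalley formula \cite{FW}. We write $x^{(N)}=x^N/N!$.

\begin{lem}
The functions on $H^-$ defined by
$$g\longmapsto\phi_i\big((x^+_{\alpha_0})^{(N)}g\,v_i\big),\qquad i\in I,\quad 1\le N\le b_i,$$
are algebraically independent.
\end{lem}

\begin{proof}
The function $g\mapsto\phi_i(gv_i)$ on $G$ is invariant under the Chevalley anti-involution. It is therefore enough to prove the independence of the functions
$$e_{i,N}(g)=\phi_i\big(g\,(x^-_{\alpha_0})^{(N)}v_i\big),\qquad g\in H^+ .$$

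For $g\in H^+$ and $a\in\C^\times$, consider the curve
$$\varphi_{g,a}(x)=g\exp(ax^{-1}x^-_{\alpha_0})B .$$
It is given by the polynomials
$$F_i(x)=\sum_{N=0}^{b_i}a^Nx^{b_i-N}\,g\,(x^-_{\alpha_0})^{(N)}v_i .$$
These have leading term $x^{b_i}v_i$ and vanish nowhere, because $\omega_i(h_0)=b_i$. Thus $(g,a)\mapsto\varphi_{g,a}$ is a morphism $H^+\times\C^\times\to\mathcal M^\gamma$, where $\gamma=(b_i)$.

This morphism is injective. Indeed, the point $\varphi_{g,a}(0)=g\sigma_{\alpha_0}B$ determines $g$ by the Bruhat decomposition, and then $\varphi_{g,a}(1)$ determines $a$. By \eqref{length} and Proposition \ref{curves}, the source and the target are irreducible of the same dimension. So the morphism is dominant, and its composite with $\pi$ is dominant as well. That composite is
$$(g,a)\longmapsto\big(a^Ne_{i,N}(g)\big)_{i\in I,\ 1\le N\le b_i}.$$

Finally, if $h$ lies in the maximal torus of $G$, then $e_{i,N}(hgh^{-1})=\alpha_0(h)^Ne_{i,N}(g)$. The image of the composite is therefore unchanged if we restrict to $a=1$. This proves the lemma.
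\end{proof}

\subsection{Coordinates near $D_k$}
For the rest of this section fix $k\in I_0$, and put $\alpha=\alpha_k$ and $\gamma_i=\omega_i(h_k)$. Thus $\gamma_i=b_i$ if $k=0$. If $k\ne0$, then $\gamma_k=1$ and the other $\gamma_i$ are zero.

Let $y(v)\in G_0$ be the image of $\left(\begin{smallmatrix}v&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $SL_2\to G_0$ attached to $\alpha$. Then $y(0)$ represents $\sigma_\alpha$, and $y(v)=\exp(vx^+_\alpha)y(0)$. For $v\ne0$ we have
\begin{equation}\label{gauss}
y(v)=\exp(v^{-1}x^-_\alpha)\,v^{h_\alpha}\,\exp(-v^{-1}x^+_\alpha).
\end{equation}

Let $N'=N_0^-\cap y(0)N_0^-y(0)^{-1}$. Since $\alpha$ is a simple root of $\lie g_0$, we have $y(0)N_0^-y(0)^{-1}=N'\exp(\C x^+_\alpha)$. It follows that the map
$$N'\times\C\times U^-\times T\times Z\times Q^+\longrightarrow Q,\qquad
(n',v,u,h,\zeta,q)\longmapsto n'\,y(v)\,u\,h\,\zeta\,q,$$
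is an isomorphism onto the open set $y(0)\Omega$. On this set $\delta_k=v\,\varpi_k(h)$. So $\nu_k$ is the order of vanishing in the variable $v$.

Let $\zeta_i(s)=1+\sum_r\zeta_{i,r}s^r$ be the coordinates of $\zeta$. For $g\in Q$, put $\Delta_i(g)=\phi_i(gv_i)\in\C[[t]]$. On $\Omega$, the series $z_i(s)$ is $\Delta_i$ divided by its constant term. In the new coordinates, \eqref{gauss} gives
$$\Delta_i=\omega_i(h)\,v^{\gamma_i}\,\zeta_i(s)\,\phi_i\big(\exp(-v^{-1}x^+_\alpha)\,u\,v_i\big).$$
We have $u\equiv1\pmod t$, and $\omega_i-N\alpha$ is not a weight of the $i$-th fundamental representation when $N>\gamma_i$. Hence
\begin{equation}\label{zformula}
z_i(s)=\zeta_i(s)\sum_{N=0}^{\gamma_i}(-v)^{-N}C_{i,N},\qquad\text{where}\quad
C_{i,N}=\phi_i\big((x^+_\alpha)^{(N)}u\,v_i\big).
\end{equation}
Each $C_{i,N}$ is a power series in $t$ with coefficients in $\C[U^-]$, and $C_{i,0}=1$.

\subsection{The leading terms of the series $C_{i,N}$}\label{leading}
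\begin{lem}
We have $C_{i,N}\in s^N\,\C[U^-][[s]]$. If $E_{i,N}$ denotes the coefficient of $s^N$ in $C_{i,N}$, then the functions $E_{i,N}$ with $i\in I$ and $1\le N\le\gamma_i$ are algebraically independent.
\end{lem}

\begin{proof}
Fix an order on $R^+$. An element of $U^-$ is uniquely an ordered product
$$u=\prod_{\beta\in R^+}\exp(u_\beta x^-_\beta),\qquad u_\beta\in t^{d(\beta)}\C[[s]],$$
where
$$d(\beta)=\begin{cases}m-\varepsilon(\beta)&\text{if }\varepsilon(\beta)<m,\\ m&\text{if }\varepsilon(\beta)=m.\end{cases}$$
Comparing weights shows that $C_{i,N}$ is a linear combination, with constant coefficients, of products $u_{\beta_1}\cdots u_{\beta_p}$ such that $\beta_1+\cdots+\beta_p=N\alpha$. Since $m$ divides $\varepsilon(\alpha)$, each of these products is a series in $s$.

If $k\ne0$, the only series to consider is $C_{k,1}=u_{\alpha_k}$. It ranges over all of $s\C[[s]]$, and the lemma follows in this case.

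Now let $k=0$. We claim that
\begin{equation}\label{estimate}
d(\beta)\ge m\,\beta(h_0)-\varepsilon(\beta)\quad\text{for all }\beta\in R^+,\qquad\text{with equality for }\beta\in\Phi .
\end{equation}
For $\beta=\alpha_0$, both sides equal $m$. For $\beta\ne\alpha_0$, the inequality follows from $d(\beta)\ge m-\varepsilon(\beta)$ and \eqref{long}. If $\beta\in\Phi\setminus\{\alpha_0\}$, then $\beta(h_0)=1$ and $\alpha_0-\beta=-\sigma_{\alpha_0}\beta$ is a positive root. By \eqref{lowest} this forces $\varepsilon(\beta)<m$, so equality holds. This proves the claim.

Suppose that $\beta_1+\cdots+\beta_p=N\alpha_0$. Adding the inequalities \eqref{estimate}, we obtain
$$d(\beta_1)+\cdots+d(\beta_p)\ge 2mN-mN=mN,$$
with equality when all the $\beta_l$ lie in $\Phi$. Thus $s^N$ divides $C_{i,N}$.

To prove independence, restrict to those $u$ for which $u_\beta=\xi_\beta t^{d(\beta)}$ with $\xi_\beta\in\C$ when $\beta\in\Phi$, and $u_\beta=0$ when $\beta\notin\Phi$. By the case of equality,
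$$E_{i,N}(u)=\phi_i\big((x^+_{\alpha_0})^{(N)}g\,v_i\big),\qquad\text{where}\quad g=\prod_{\beta\in\Phi}\exp(\xi_\beta x^-_\beta).$$
The element $g$ ranges over all of $H^-$, so Lemma \ref{indep} completes the proof.
\end{proof}

\subsection{Completion of the proof}
Let $i\in I$ and $r\ge1$, and put $N=\min\{r,\gamma_i\}$. By \eqref{zformula} and Lemma \ref{leading}, the function $(-v)^Nz_{i,r}$ is regular along $v=0$. Its restriction $L_{i,r}$ to $v=0$ is the coefficient of $s^r$ in $\zeta_i(s)C_{i,N}$. For $r\le\gamma_i$ this gives $L_{i,r}=E_{i,r}$. For $r>\gamma_i$ it gives
$$L_{i,r}\in E_{i,\gamma_i}\,\zeta_{i,r-\gamma_i}+\sum_{0\le l<r-\gamma_i}\C[U^-]\,\zeta_{i,l},$$
where $\zeta_{i,0}=E_{i,0}=1$.

Let $K$ be the field of fractions of $\C[U^-]$. By Lemma \ref{leading}, the $L_{i,r}$ with $r\le\gamma_i$ are elements of $K$ which are algebraically independent over $\C$. In particular, $E_{i,\gamma_i}\ne0$ for all $i$. The $L_{i,r}$ with $r>\gamma_i$ are therefore obtained from the $\zeta_{i,l}$, $l\ge1$, by an invertible triangular affine substitution over $K$. So they are algebraically independent over $K$. It follows that the whole family $\{L_{i,r}\}$ is algebraically independent over $\C$.

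Now let $f=\sum f_\mu z^\mu$ be non-zero, and let $c$ be the largest value of $c_k(\mu)$ with $f_\mu\ne0$. Then $(-v)^cf$ is regular along $v=0$, and its restriction to $v=0$ is
$$\sum_{c_k(\mu)=c}f_\mu\prod_{i,a}L_{i,\mu^i_a}.$$
This is non-zero by algebraic independence. Hence $\nu_k(f)=-c$, which proves Proposition \ref{poles}.\qed

\section{Consequences and concluding remarks}

\subsection{The graded dimension of $\A_\lambda$}
Let $\dim_q\A_\lambda$ be the Hilbert series of $\A_\lambda$, where $h_i\otimes s^r$ is given degree $r$.

\begin{cor}
Let $y_k$, $k\in I_0$, be indeterminates, and put $y_j=1$. Then
$$\sum_{\lambda\in P_0^+}\dim_q\A_\lambda\,\prod_{k\in I_0}y_k^{\lambda(h_k)}
=\prod_{k\in I_0}\frac1{1-y_k}\ \prod_{i\in I}\ \prod_{r\ge1}\frac1{1-q^r\,y_i\,y_0^{\min\{r,b_i\}}}.$$
\end{cor}

\begin{proof}
By Theorem \ref{main}, the left side counts the pairs $(\lambda,\mu)$ with $\mu\in\mathcal P(\lambda)$. Such a pair is determined by $\mu$ and the non-negative integers $\lambda(h_k)-c_k(\mu)$. These integers give the first product, and the parts of $\mu$ give the second.
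\end{proof}

\subsection{The nilradical of $\A_\lambda$}
\begin{cor}
Let $\lambda\in P_0^+$.
\begin{enumerate}
\item[(i)] The nilradical of $\A_\lambda$ has a basis consisting of the $M_\mu$ with $\mu\in\mathcal P(\lambda)$ and $\sum_ib_i\,\ell(\mu^i)>\lambda(h_0)$.
\item[(ii)] The algebra $\A_\lambda$ is reduced if and only if $b_j=1$ or $\lambda(h_0)=0$.
\item[(iii)] If $\lambda(h_0)\ge b_j\ge2$, then $\A_\lambda$ has an embedded prime, and so is not Cohen--Macaulay.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $\mathbf r\in\Z_+^I$, let $\lie p_{\mathbf r}$ be the span of the $M_\mu$ such that $\ell(\mu^i)>r_i$ for some $i$. The quotient $\A/\lie p_{\mathbf r}$ is a tensor product of rings of symmetric polynomials, so $\lie p_{\mathbf r}$ is a prime ideal. Call $\mathbf r$ allowed if $r_i\le\lambda(h_i)$ for all $i\ne j$ and $\sum_ib_ir_i\le\lambda(h_0)$.

Since $c_0(\mu)\le\sum_ib_i\,\ell(\mu^i)$, we have $J_\lambda\subset\lie p_{\mathbf r}$ for every allowed $\mathbf r$. Modulo $J_\lambda$, the intersection of these primes has the basis stated in (i). It remains to show that each of these basis elements is nilpotent.

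Let $p=\max_ib_i$, and consider a monomial occurring in $M_\mu^p$. Write it as a product of $p$ monomials of $M_\mu$, and let $n_{i,a}\le p$ be the number of factors which involve $X_{i,a}$. The exponent of $X_{i,a}$ is at least $n_{i,a}$, and $\sum_an_{i,a}=p\,\ell(\mu^i)$. So the shape $\mu'$ of the monomial satisfies
$$c_0(\mu')\ge\sum_{i,a}\min\{n_{i,a},b_i\}\ge\sum_{i,a}\frac{n_{i,a}\,b_i}{p}=\sum_ib_i\,\ell(\mu^i).$$
If the last sum exceeds $\lambda(h_0)$, then $M_\mu^p\in J_\lambda$.

(ii) If $b_j=1$, then $c_0(\mu)=\sum_ib_i\,\ell(\mu^i)$ by \eqref{labelone}. If $\lambda(h_0)=0$, then both of these numbers are zero for $\mu\in\mathcal P(\lambda)$. In either case (i) shows that $\A_\lambda$ is reduced. In the remaining case, let $\mu^j$ be a single column of length $\lambda(h_0)$, and let $\mu^i$ be empty for $i\ne j$. By (i), $M_\mu$ is a non-zero nilpotent element of $\A_\lambda$.

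(iii) Keep this choice of $\mu$. The product $p_{i,r}M_\mu$ is a combination of elements $M_{\mu'}$, where $\mu'$ is obtained by adjoining a part to $\mu^i$ or by enlarging one of its parts. If $b_i>0$, either operation increases $c_0$, because $b_j\ge2$. So $M_\mu$ is annihilated in $\A_\lambda$ by all the $p_{i,r}$ with $b_i>0$.

Define $\mathbf r$ by $r_i=\lambda(h_i)$ if $b_i=0$, and $r_i=0$ otherwise. Theorem \ref{main} now shows that the annihilator of $M_\mu$ is $\lie p_{\mathbf r}/J_\lambda$. This prime is not minimal, because $\mathbf r$ remains allowed when $r_j$ is changed from $0$ to $1$.
\end{proof}

\subsection{The module $W(\varpi_0)$ for quaternionic symmetric pairs}
Assume that $\lie g$ is not of type $A$ or $C$, and let $j$ be the node with $\omega_j=\theta$. Then $m=b_j=2$, $\alpha_0=\theta$, and $\varepsilon(\beta)=\beta(h_0)$ for every root $\beta$. We have
$$\lie g_0=\lie{sl}_2\oplus\lie m,\qquad\lie g_1\cong\C^2\otimes E,$$
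where $E$ is an irreducible symplectic $\lie m$-module. For $\lie g=\lie{so}_N$ with $N\ge7$, the pair $(\lie m,\dim E)$ is $(\lie{sl}_2\oplus\lie{so}_{N-4},\,2N-8)$. For $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$ it is $(A_5,20)$, $(D_6,32)$, $(E_7,56)$, $(C_3,14)$ and $(A_1,4)$, respectively. In every case $\dim\lie m<\dim\lie{sp}(E)$.

Theorem \ref{main} gives $\A_{\varpi_0}\cong\C[a]/(a^2)$, where $a$ is the image of $h_j\otimes t^2$. This is enough to find the whole module. The last step of the proof uses the constraint that $\wedge^2\lie g_1$ imposes on consecutive graded pieces, which was exploited for diagram automorphisms by Chari and Moura \cite[Section 3]{CM}.

\begin{prop}
Let $W=W(\varpi_0)$. As $\lie g_0$-modules,
$$W[0]\cong\C^2,\qquad W[1]\cong E,\qquad W[2]\cong\C^2,\qquad W[r]=0\quad\text{for }r\ge3 .$$
\end{prop}

\begin{proof}
The eigenvalues of $h_0$ on $W[r]$ are at most $1$ and are congruent to $1-r$ modulo $2$. So $\lie{sl}_2$ acts trivially on the odd pieces, and each even piece is a sum of copies of $\C^2$.

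The algebra $\lie m$ kills $W_{\varpi_0}$, and $\lie h\otimes\C[s]$ preserves this space. Taking commutators shows that $\lie m\otimes\C[s]$ kills it as well. By the PBW theorem, the eigenspace of $h_0$ for the eigenvalue $1$ is therefore $W_{\varpi_0}\cong\C[a]/(a^2)$. Hence $W[0]\cong W[2]\cong\C^2$ and $W[4]=0$.

The space $\lie g_1\otimes t$ generates $\lie q_{>0}$, so $W[r+1]$ is a quotient of $\lie g_1\otimes W[r]$. It follows that $W[r]=0$ for $r\ge4$, and that each of $W[1]$ and $W[3]$ is zero or isomorphic to $E$. Since $W[2]\ne0$, we have $W[1]\cong E$.

Suppose that $W[3]\cong E$. Write $\langle\ ,\ \rangle$ for the symplectic forms on $\C^2$ and on $E$. After rescaling, the element $(\xi\otimes e)\otimes t$ acts on $W[1]$ by $e'\mapsto\langle e,e'\rangle\xi$ and on $W[2]$ by $\eta\mapsto\langle\xi,\eta\rangle e$. The commutator of $(\xi\otimes e)\otimes t$ and $(\eta\otimes f)\otimes t$ then maps $W[1]$ to $W[3]$ by
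$$e'\longmapsto\langle\xi,\eta\rangle\big(\langle f,e'\rangle e+\langle e,e'\rangle f\big).$$
These maps span $\lie{sp}(E)$. On the other hand, they all come from $\lie g_0\otimes t^2$, and $\lie{sl}_2\otimes t^2$ maps $W[1]$ to zero by $\lie{sl}_2$-equivariance. This gives $\dim\lie{sp}(E)\le\dim\lie m$, a contradiction.
\end{proof}

\subsection{Remaining questions}
Theorem \ref{main} describes only the highest weight space of $W(\lambda)$. We have not determined the graded characters of the global or local Weyl modules for general $\lambda$. Lemma \ref{criterion} has an analogue for the other weight spaces, with $\C[Q^-]\otimes\C[Z]$ in place of $\C[Z]$, but we do not know a basis of this larger ring which is adapted to all the valuations $\nu_k$. We have also not treated the maximal parabolic subalgebras of the twisted affine algebras. For those, our argument would need an equivariant version of Proposition \ref{curves}.

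\end{document}
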